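\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{op}[thm]{Open Problem}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbf{R}_p}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\DNF}{\mathsf{DNF}}
\newcommand{\ODL}{\mathsf{ODL}}
\newcommand{\wODL}{\mathsf{wODL}}
\newcommand{\DTd}{\mathsf{DT}_{\mathrm{depth}}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Shrinkage of Decision Lists and Bounded-Depth Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

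\begin{abstract}
We determine the worst-case shrinkage of decision lists and bounded-depth
formulas under the $p$-random restriction, for every fixed $p\in(0,1)$.
Rossman proved that a decision list of size $m$ shrinks to expected size at
most $m^\gamma$, where $\gamma=\log_{2/(1-p)}(\frac{1+p}{1-p})$. We improve
this to an explicit bound
\[
  (1+o(1))\,\Phi_p(m)\ \le\ \big((1-\gamma)^{1-\gamma}+o(1)\big)\,m^\gamma ,
\]
which is attained up to the factor $1+o(1)$. In particular, the exponent
$\gamma$ is optimal. We then extend the result to all depths: for formulas of
depth $d\ge3$ and leaf-size $S$, the worst-case expected size is
$S/(\ln^{(d-2)}S)^{1/\gamma-1+o(1)}$, where $\ln^{(k)}$ is the $k$-fold
logarithm. This disproves a conjecture of Rossman. The main tool is a switching
lemma showing that the decision tree depth of a restricted decision list has an
exponential tail at the optimal scale $m^{\gamma+o(1)}$.
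\end{abstract}

\section{Introduction}

Many lower bounds in circuit complexity rest on the fact that simple
computations become much simpler when part of the input is fixed at random. The
standard distribution for this purpose is the \emph{$p$-random restriction}
$\Rp$. It treats the variables independently, keeping each one free with
probability $p$ and giving it a uniform random value otherwise. A
\emph{shrinkage} theorem bounds the expected size of the restricted function
$f\res\Rp$ in terms of the size of $f$.

For DeMorgan formulas, the line of work begun by Subbotovskaya \cite{Sub61}
ended with the tight bounds of H{\aa}stad \cite{Has98} and Tal \cite{Tal14}:
leaf-size $S$ shrinks to $O(p^2S+p\sqrt S)$. When $p$ is constant, this saves
only a constant factor. Rossman showed that decision lists, and with them DNF
and CNF formulas, shrink polynomially for every $p<1$. Write $\DL(f)$ and
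$\DNF(f)$ for the minimum number of terms in a decision list and in a DNF
formula for $f$ (see Section~\ref{sec:prelim} for definitions).

\begin{thm}[Rossman \cite{Ros21}]\label{thm:old}
Every function $f$ on the hypercube satisfies
\[
  \Ex[\,\DL(f\res\Rp)\,]\le \DL(f)^{\gamma},
  \qquad\text{where}\quad
  \gamma=\gamma(p):=\log_{\frac{2}{1-p}}\Big(\frac{1+p}{1-p}\Big).
\]
\end{thm}

The lower bound on the exponent given in \cite{Ros21} is $\log_2(1+p)$, which
for small $p$ is about half of $\gamma$. The first two open problems of that
paper ask for the optimal exponent, and for the shrinkage rate of formulas of
depth $d\ge3$. We are not aware of later progress on either question. We answer
the first for all $p\in(0,1)$ and the second for every fixed $p\in(0,1)$.

Our first result replaces the bound of Theorem~\ref{thm:old} by the
asymptotically exact one. Let $\Phi_p(0):=0$ and
\begin{equation}\label{eq:Phi}
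  \Phi_p(m):=\max_{w\in\N}\Big\{\Big(\frac{1+p}2\Big)^w+
  \Big(1-\Big(\frac{1-p}2\Big)^w\Big)\,\Phi_p(m-1)\Big\}.
\end{equation}

\begin{thm}[Optimal shrinkage of decision lists]\label{thm:DL}
Fix $p\in(0,1)$ and let $m\ge2$.
\begin{enumerate}
\item[(a)] Every function $f$ on the hypercube with $\DL(f)\le m$ satisfies
\[
  \Ex[\,\DL(f\res\Rp)\,]\ \le\ (1+m^{-\Omega(1)})\,\Phi_p(m)
  \ \le\ \big((1-\gamma)^{1-\gamma}+o(1)\big)\,m^\gamma .
\]
For Boolean $f$, the same holds with $\DNF$ in place of $\DL$.
\item[(b)] Some $f$ with $\DL(f)\le m$ has
$\Ex[\,\DL(f\res\Rp)\,]\ge\Phi_p(m)\ge m^\gamma/(2e)$. Some Boolean $f$ with
$\DL(f)\le m$ has $\Ex[\,\DL(f\res\Rp)\,]\ge(1-m^{-\Omega(1)})\,\Phi_p(m)$.
\item[(c)] Some Boolean $f$ with $\DNF(f)=m$ has
$\Ex[\,\DNF(f\res\Rp)\,]\ge m^\gamma/(2e)$.
\end{enumerate}
\end{thm}

At $p=\sqrt5-2$, for instance, the bound $\sqrt m$ of Theorem~\ref{thm:old}
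drops to $(1+o(1))\sqrt{m/2}$. The gain is a constant factor, and parts (b) and
(c) show that no more is possible: the optimal exponent for both $\DL$ and
$\DNF$ is $\gamma$. For orthogonal decision lists, by contrast, the optimal
exponent is $\log_2(1+p)$ (Proposition~\ref{prop:orth}).

Our second result covers every depth. Let $\Lf_d(f)$ be the minimum leaf-size
of a depth-$d$ $\AC$ formula for $f$, and let
\[
  M_d(S):=\sup\big\{\Ex[\,\Lf_d(f\res\Rp)\,]\ :\ \Lf_d(f)\le S\big\}.
\]

\begin{thm}[Shrinkage of bounded-depth formulas]\label{thm:AC}
Fix $p\in(0,1)$ and let $\kappa:=1/\gamma-1$. Then
$M_2(S)=\Theta(S^\gamma(\ln S)^{1-\gamma})$, and for every fixed $d\ge3$,
\[
  \Omega\bigg(\frac{S}{(\ln^{(d-2)}S)^{\kappa}}\bigg)\ \le\ M_d(S)\ \le\
  \frac{S}{(\ln^{(d-2)}S)^{\kappa-o(1)}} .
\]
\end{thm}

For $d=2$ this improves the bound $(S+1)^{\gamma(2p)}$ of \cite{Ros21}. For
$d\ge3$, it was conjectured there that
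$\Ex[\,\Lf_d(f\res\Rp)\,]\le\Lf_d(f)^{O(p^{1/(d-1)})}$. Taking $p$ to be a small
constant, Theorem~\ref{thm:AC} refutes this for every $d\ge3$. Formulas of depth
$3$ are guaranteed to shrink only by a power of $\ln S$, those of depth $4$ only
by a power of $\ln\ln S$, and so on, with the same power $\kappa$ at each depth.

\subsection{Switching lemmas for mild restrictions}

H{\aa}stad's Switching Lemma \cite{Has86} bounds the probability that
$f\res\Rp$ has decision tree depth at least $t$ by $O(pw)^t$, where $w$ is the
width of a DNF formula for $f$. Rossman \cite{Ros19} proved a version with
$\log\DL(f)$ in place of $w$. Neither is informative for constant $p$. For such
\emph{mild} restrictions, Segerlind, Buss and Impagliazzo \cite{SBI04} and
Razborov \cite{Raz15} proved switching lemmas in terms of width, the latter
giving depth $2^{O(w)}$. The question of an analogue in terms of size is raised
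in \cite[Section~1.1]{Ros21}. We prove one.

\begin{thm}[Mild switching lemma in terms of size]\label{thm:SL}
For each $p\in(0,1)$ there is a constant $C$ such that, for all $m\ge2$, all
$f$ with $\DL(f)\le m$, and all $t\ge0$,
\[
  \Pr[\,\DTd(f\res\Rp)>t\,]\ \le\
  2\exp\bigg(-\frac{t}{m^\gamma\,e^{C\sqrt{\ln m}}}\bigg).
\]
\end{thm}

The scale $m^{\gamma+o(1)}$ cannot be lowered (Section~\ref{sec:wide}), and it
is the source of the exponent $\kappa$ in Theorem~\ref{thm:AC}.
Theorem~\ref{thm:old} with Markov's inequality gives only a tail of order $1/t$
at this scale, which is too weak for that application.

We take two ingredients from earlier work. One is the notion of a useful index,
with its encoding argument, due to Lovett, Wu and Zhang \cite{LWZ20}. The other
is Rossman's use of concavity to pass from width to size \cite{Ros21}.
Theorem~\ref{thm:DL} adds a correlation inequality, which shows that read-once
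lists are asymptotically extremal. Theorem~\ref{thm:SL} extends the encoding
from single terms to tuples of terms, and finds many such tuples on any long
branch of the canonical decision tree \cite{Bea94}. Gaining from the number of
ways to choose a few terms on a long branch is in the spirit of \cite{Raz15}.

\subsection{Other related work}

Our lower bounds use classical read-once functions, namely Tribes \cite{BL85}
and Sipser's functions \cite{Sip83}, with fan-ins tuned to $\Rp$. That a mild
restriction turns Tribes into a smaller Tribes function was pointed out in
\cite{LWZ20}. Harsha, Molli and Shankar \cite{HMS23} extended the switching
lemma of \cite{Ros19} to all $\AC$ formulas. For fixed depth $d$, their bound
concerns $p=O(1/\log S)^{d-1}$, a range disjoint from that of
Theorem~\ref{thm:AC}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. The parameter
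$p\in(0,1)$ is fixed, and asymptotic notation may hide dependence on $p$ and on
the depth $d$. Put
\[
  \alpha:=\frac{1+p}2,\qquad \beta:=\frac{1-p}2,\qquad \theta:=\frac\alpha\beta .
\]
Then $0<\gamma<1$ and
\begin{equation}\label{eq:ids}
  \theta=\beta^{-\gamma},\qquad \alpha=\beta^{1-\gamma}=\theta^{-\kappa},\qquad
  \alpha^\gamma\theta^{1-\gamma}=1 .
\end{equation}
By concavity, if $\mu_1,\dots,\mu_N\ge0$ have sum at most $1$ and $0<c<1$, then
\begin{equation}\label{eq:concave}
  \textstyle\sum_i\mu_i^{1-c}\le N^c .
\end{equation}
We also use Harris's inequality \cite{Har60}: if the elements of a finite set
are included independently in a random subset, and $E_1,\dots,E_N$ are
decreasing events, then $\Pr[\bigcap_iE_i]\ge\prod_i\Pr[E_i]$.

\subsection{Restrictions and complexity measures}

A \emph{restriction} $\rho$ maps each variable to $0$, $1$ or $*$. The variables
mapped to $*$ are its \emph{stars}. A \emph{term} $C$ is a conjunction of
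literals on distinct variables, and its \emph{width} is $|\Vars(C)|$. The empty
term is $\top$. We say that $\rho$ \emph{satisfies} $C$ if it makes all literals
of $C$ true, and \emph{falsifies} $C$ if it makes one of them false. A term that
is not falsified is \emph{alive}. Under $\Rp$, a term of width $w$ is satisfied
with probability $\beta^w$ and alive with probability $\alpha^w$.

A \emph{decision list} of size $m$ is a sequence $((C_1,b_1),\dots,(C_m,b_m))$
of terms and arbitrary output values, such that every input satisfies some term.
It outputs the value attached to the first satisfied term. Except in
Section~\ref{sec:orth} we assume $C_m=\top$, which loses nothing. A list is
\emph{read-once} if no variable occurs in two terms. The size of a DNF formula
is its number of terms, so the constant $1$ has size $1$. We write $\DTd(f)$ for
the minimum depth of a decision tree for $f$.

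A \emph{depth-$d$ formula} has unbounded fan-in AND and OR gates, at most $d$ on
any path, and leaves labeled by literals. Its \emph{leaf-size} is the number of
leaves, and constants have leaf-size $0$. None of these measures increases under
restriction. Note that $\DL(f)$ is at least the number of values of $f$, and
$\Lf_d(f)$ is at least the number of variables on which $f$ depends.

\subsection{Useful indices}

Fix a decision list for $f$ whose terms have widths $w_1,\dots,w_m$. Following
\cite{LWZ20}, an index $\ell$ is \emph{useful} under $\rho$ if $C_\ell$ is the
first term satisfied by some input extending $\rho$. Let $U(\rho)$ be the set of
useful indices. The other terms can be deleted, so $\DL(f\res\rho)\le|U(\rho)|$.
Define
\[
  q_\ell:=\Pr[\,\ell\in U(\Rp)\,],\qquad
  \mu_\ell:=\Pr[\,C_\ell\text{ is the first term satisfied by }\Rp\,].
\]
Since $C_m=\top$, the $\mu_\ell$ sum to $1$. The next lemma is a form of the
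central estimate of \cite{LWZ20,Ros21}.

\begin{la}\label{la:basic}
We have $q_\ell\le\theta^{w_\ell}\mu_\ell$. In particular, the expected number of
useful terms of width at most $u$ is at most $\theta^u$.
\end{la}

\begin{proof}
Draw $\rho\sim\Rp$ and overwrite it on $\Vars(C_\ell)$ so as to satisfy
$C_\ell$. Let $E$ be the event that the result satisfies no earlier term. It
depends only on $\rho$ outside $\Vars(C_\ell)$, and
$\mu_\ell=\beta^{w_\ell}\Pr[E]$. If $\ell$ is useful, then $C_\ell$ is alive and
$E$ holds. Hence $q_\ell\le\alpha^{w_\ell}\Pr[E]$.
\end{proof}

In a read-once list, $\ell$ is useful exactly when $C_\ell$ is alive and no
earlier term is satisfied. So in that case
\begin{equation}\label{eq:ro}
  q_\ell=\theta^{w_\ell}\mu_\ell=\alpha^{w_\ell}\prod_{j<\ell}(1-\beta^{w_j}).
\end{equation}
Unrolling \eqref{eq:Phi} shows that $\Phi_p(m)$ is the maximum of
$\sum_\ell\alpha^{w_\ell}\prod_{j<\ell}(1-\beta^{w_j})$ over
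$w_1,\dots,w_m\in\N$, and that the maximum is attained with $w_m=0$. Thus
$\Phi_p(m)$ is the largest value of $\Ex|U(\Rp)|$ among read-once lists of size
$m$.

\section{Shrinkage of decision lists}

We estimate $\Phi_p$ and prove the upper bound of Theorem~\ref{thm:DL} in
Section~\ref{sec:ub}. The lower bounds follow in Section~\ref{sec:lb}, and
orthogonal lists are treated in Section~\ref{sec:orth}.

\subsection{The upper bound}\label{sec:ub}

\begin{la}\label{la:Phi}
For $m\ge2$ we have $0\le\Phi_p(m)-\Phi_p(m-1)\le1$ and
\[
  m^\gamma/(2e)\ \le\ \Phi_p(m)\ \le\ \big((1-\gamma)^{1-\gamma}+o(1)\big)m^\gamma .
\]
\end{la}

\begin{proof}
Let $X=\Phi_p(m-1)\ge1$. Then $\Phi_p(m)-X=\max_w(\alpha^w-\beta^wX)$, which lies
in $[0,1]$.

For the lower bound, take every width equal to $w=\lceil\log_{1/\beta}m\rceil$.
By \eqref{eq:ids} and $\alpha>1/2$,
\begin{equation}\label{eq:tribes}
  \beta^w\le 1/m\qquad\text{and}\qquad \alpha^w\ge m^{\gamma-1}/2 .
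\end{equation}
Hence $\Phi_p(m)\ge m\alpha^w(1-1/m)^{m-1}\ge m^\gamma/(2e)$.

For the upper bound, substituting $a=\beta^w$ gives
\[
  \Phi_p(m)-X\le\max_{a>0}\,(a^{1-\gamma}-aX)=\gamma\Big(\frac{1-\gamma}{X}\Big)^{\kappa}.
\]
By the mean value theorem,
\[
  \Phi_p(m)^{1/\gamma}-X^{1/\gamma}\le(1-\gamma)^\kappa\big(\Phi_p(m)/X\big)^\kappa
  =(1-\gamma)^\kappa+o(1),
\]
since $X\to\infty$ and $\Phi_p(m)\le X+1$. Sum over $m$ and use
$\kappa\gamma=1-\gamma$.
\end{proof}

The next lemma says that shared variables cannot make a collection of wide terms
much easier to satisfy than it would be on disjoint variables.

\begin{la}\label{la:harris}
Let $C_1,\dots,C_N$ be any terms, of widths $w_1,\dots,w_N\ge u\ge1$, and let
$\lambda=1/(1-(1-p)^u)$. Then
\[
  \Pr[\,\Rp\text{ satisfies some }C_\ell\,]\le
  \lambda\Big(1-\prod_\ell(1-\beta^{w_\ell})\Big).
\]
\end{la}

\begin{proof}
Generate $\Rp$ from a uniform input $x$ and an independent set $T$ of fixed
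variables, which contains each variable with probability $1-p$. Then $C_\ell$ is
satisfied if and only if $C_\ell(x)=1$ and $\Vars(C_\ell)\subseteq T$. For fixed
$x$, the complementary events are decreasing in $T$. Harris's inequality,
followed by Jensen's inequality for the exponential function, gives
\[
  \Pr[\,\text{no term is satisfied}\,]
  \ \ge\ \Ex_x\prod_\ell\big(1-(1-p)^{w_\ell}\big)^{C_\ell(x)}
  \ \ge\ \prod_\ell\big(1-(1-p)^{w_\ell}\big)^{2^{-w_\ell}} .
\]
As $\ln(1-y)\ge-y/(1-y)$, the last product is at least
$\exp(-\lambda\sum_\ell\beta^{w_\ell})$. This in turn is at least $P^\lambda$,
where $P=\prod_\ell(1-\beta^{w_\ell})$. Finally, $1-P^\lambda\le\lambda(1-P)$
because $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DL}(a)]
Let $L$ be a list of size at most $m$, and let $W$ be the width of its first
term satisfied by $\Rp$. By Lemma~\ref{la:basic},
\begin{equation}\label{eq:layer}
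  \Ex|U(\Rp)|\le\Ex[\theta^W]=1+\sum_{i\ge1}(\theta^i-\theta^{i-1})\,\Pr[W\ge i].
\end{equation}
Let $L^*$ be a read-once list with the same widths as $L$, arranged in
nonincreasing order, and define $W^*$ from $L^*$ in the same way. By
\eqref{eq:ro}, $\Ex[\theta^{W^*}]\le\Phi_p(m)$. Because of the ordering,
\[
  \Pr[W^*\ge i]=1-\prod_{\ell\,:\,w_\ell\ge i}(1-\beta^{w_\ell}).
\]
If $W\ge i$, then some term of $L$ of width at least $i$ is satisfied. So for
$i>u\ge1$, Lemma~\ref{la:harris} gives $\Pr[W\ge i]\le\lambda\Pr[W^*\ge i]$. We
use this in \eqref{eq:layer} for $i>u$, and the trivial bound for $i\le u$, to
get
\[
  \Ex|U(\Rp)|\ \le\ \theta^u+\frac{\Phi_p(m)}{1-(1-p)^u}.
\]
Take $u=\lceil\frac12\log_{1/\beta}m\rceil$. Then $\theta^u=O(m^{\gamma/2})$ and
$(1-p)^u=m^{-\Omega(1)}$, and the claim for $\DL$ follows from
Lemma~\ref{la:Phi}.

A DNF formula with at most $m$ terms becomes a list on appending $(\top,0)$. Its
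useful terms give a DNF formula for $f\res\rho$. The claim for $\DNF$ follows,
since $\Phi_p(m+1)\le\Phi_p(m)+1$.
\end{proof}

\subsection{Matching lower bounds}\label{sec:lb}

For Boolean functions we need to know that read-once lists cannot be compressed.

\begin{la}\label{la:bool}
Let $g$ be computed by $((x_1\wedge y_1,b_1),\dots,(x_k\wedge y_k,b_k),(\top,b))$,
where the $2k$ variables are distinct, the outputs are Boolean, and either $k=0$
or $b_k\ne b$. Then $\DL(g)\ge k+1$.
\end{la}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Let $k\ge1$ and let $C$ be the
first term of a minimum list for $g$, which we may assume mentions only these
$2k$ variables. Then $g$ takes a single value $c$ on the inputs satisfying $C$,
and $C\ne\top$ since $g$ is not constant. It suffices to fix one pair
$(x_i,y_i)$ so that $C$ is falsified and the remaining function has the stated
form with $k-1$ pairs.

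If $C$ mentions a variable from a pair $i<k$, set that variable to falsify $C$
and set its partner to $0$. Otherwise $C$ mentions only $x_k$ and $y_k$, which
forces $b_1=\dots=b_{k-1}=c$. If $C$ has a negative literal, then $c=b$. We set
$x_k=y_k=1$, and the default value becomes $b_k\ne c$. If $C$ has no negative
literal, then $c=b_k$. We set $x_k=y_k=0$, and the default value remains
$b\ne c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DL}(b) and (c)]
Take a read-once list of size $m$, with positive literals only, that attains
$\Phi_p(m)$. If its outputs are distinct, then $f\res\rho$ takes $|U(\rho)|$
values. With Lemma~\ref{la:Phi}, this proves the first claim of (b).

Next give the same list independent uniform Boolean outputs. Fix $\rho$ and let
$N(\rho)$ be the number of useful terms with at least two stars. In these terms,
set all but two stars to $1$. In each useful term with exactly one star, set
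that star to $0$. What remains is $N(\rho)$ terms of width $2$ followed by a
default value. Delete the final run of terms whose outputs equal the default.
This does not change the function, and the run has expected length at most $1$.
By Lemma~\ref{la:bool}, the average of $\DL(f\res\rho)$ over the outputs is at
least $N(\rho)$.

Given that $\ell$ is useful, the number of stars in $C_\ell$ has distribution
$\mathrm{Bin}(w_\ell,p/\alpha)$. With $u=\lceil\frac12\log_{1/\beta}m\rceil$,
Lemma~\ref{la:basic} therefore gives
\[
  \Ex[N(\Rp)]\ge\Pr[\,\mathrm{Bin}(u,p/\alpha)\ge2\,]\cdot(\Phi_p(m)-\theta^u)
  \ge(1-m^{-\Omega(1)})\,\Phi_p(m).
\]
Some choice of outputs does at least as well as the average, which completes (b).

For (c), let $f$ be the Tribes function with $m$ disjoint terms of width
$w=\lceil\log_{1/\beta}m\rceil$. A read-once DNF formula with nonempty terms is
of minimum size, because no implicant covers the minimal satisfying inputs of
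two different terms. Hence $\DNF(f\res\rho)$ is at least the number of terms
that are alive while no other term is satisfied. (If some term is satisfied,
this number is at most $1$.) By \eqref{eq:tribes}, its expectation is
$m\alpha^w(1-\beta^w)^{m-1}\ge m^\gamma/(2e)$.
\end{proof}

\subsection{Orthogonal decision lists}\label{sec:orth}

A list is \emph{orthogonal} if every input satisfies exactly one term, and
\emph{weakly orthogonal} if every input satisfies at most one of
$C_1,\dots,C_{m-1}$. Let $\ODL$ and $\wODL$ be the corresponding size measures.
Both are bounded in \cite{Ros21} with exponent $\gamma$.

\begin{prop}\label{prop:orth}
Let $\delta=\log_2(1+p)$. Then $\Ex[\,\ODL(f\res\Rp)\,]\le\ODL(f)^\delta$ and
$\Ex[\,\wODL(f\res\Rp)\,]\le\wODL(f)^\delta+1$. The exponent $\delta$ is optimal
in both bounds.
\end{prop}

\begin{proof}
If $N$ terms are pairwise contradictory, then $\sum_\ell2^{-w_\ell}\le1$. By
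\eqref{eq:concave}, the expected number of them that are alive is
$\sum_\ell\alpha^{w_\ell}=\sum_\ell(2^{-w_\ell})^{1-\delta}\le N^\delta$. Apply
this to all terms of an orthogonal list, or to all but the last term of a weakly
orthogonal list. The identity function on $\{0,1\}^k$ has size $2^k$ and
expected restricted size $(1+p)^k$ in both measures, so $\delta$ cannot be
lowered (compare the lower bound in \cite{Ros21}).
\end{proof}

\section{A switching lemma for mild restrictions}

We now prove Theorem~\ref{thm:SL}. Section~\ref{sec:chains} bounds the expected
number of certain tuples of terms, called chains. Section~\ref{sec:narrow} shows
that a list of bounded width has many chains whenever its decision tree depth is
large. Section~\ref{sec:wide} removes the bound on the width.

\subsection{Counting chains}\label{sec:chains}

\begin{df}
Fix a decision list. Let $\tau=(\ell_1<\dots<\ell_k)$ index terms that can be
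satisfied simultaneously. Let $V(\tau)$ be the set of variables in these terms,
and let $Z(\tau)$ be the set of variables occurring in at least two of them. We
call $|Z(\tau)|$ the \emph{overlap} of $\tau$. Each variable of $V(\tau)$ has a
\emph{required value}, the one that makes its literal true.

Suppose all $k$ terms are alive under $\rho$. For $a\in[k]$, let $\rho_a$ be
obtained from $\rho$ by giving the required value to every star in
\[
  Z(\tau)\cup\Vars(C_{\ell_a})\cup\dots\cup\Vars(C_{\ell_k}).
\]
We say that $\tau$ is a \emph{chain under $\rho$} if all its terms are alive
and, for each $a\in[k]$, the first term of the list satisfied by $\rho_a$ is
$C_{\ell_a}$.
\end{df}

A useful index is a chain of length $1$, so the following lemma generalizes
Theorem~\ref{thm:old}.

\begin{la}\label{la:chains}
In a list of size at most $m$, the expected number of chains under $\Rp$ of
length $k$ and overlap at most $z$ is at most $\theta^z m^{\gamma k}$.
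\end{la}

\begin{proof}
Consider the following experiment. Draw $\sigma_1\sim\Rp$, and independently
\emph{mark} each variable with probability $p/\alpha=1-1/\theta$. For
$a=1,\dots,k$, let $C_{j_a}$ be the first term satisfied by $\sigma_a$, and
obtain $\sigma_{a+1}$ from $\sigma_a$ by turning the marked variables of
$C_{j_a}$ into stars. Let $\mu_\tau:=\Pr[(j_1,\dots,j_k)=\tau]$, so that
$\sum_\tau\mu_\tau\le1$.

Fix $\tau$ of overlap at most $z$. Write $V=V(\tau)$, $Z=Z(\tau)$ and $v=|V|$,
and let $q_\tau$ be the probability that $\tau$ is a chain under $\Rp$. Let $E$
be the event that $\sigma_1$ satisfies all terms of $\tau$ and no variable of
$Z$ is marked. Then $\Pr[E]\ge\beta^v\theta^{-z}$. Let $\eta$ be the restriction
obtained from $\sigma_1$ by turning all marked variables of $V$ into stars.
Given $E$, the coordinates of $\eta$ are independent, and:
\begin{itemize}
\item outside $V$, they are distributed as in $\Rp$;
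\item on $V\setminus Z$, each is a star with probability $p/\alpha$ and otherwise
has its required value;
\item on $Z$, each has its required value.
\end{itemize}
Outside $Z$, this is the distribution of $\Rp$ conditioned on all terms of
$\tau$ being alive. Among restrictions that keep these terms alive, the chain
property does not depend on the coordinates in $Z$. Therefore
\[
  \Pr[\,\tau\text{ is a chain under }\eta\mid E\,]=q_\tau/\alpha^v .
\]

Suppose that $E$ holds and $\tau$ is a chain under $\eta$. We claim that
$\sigma_a=\eta_a$ and $j_a=\ell_a$ for all $a\in[k]$. Clearly $\sigma_1=\eta_1$.
If $\sigma_a=\eta_a$, then $j_a=\ell_a$ by the definition of a chain. The marked
variables of $C_{\ell_a}$ are exactly the stars of $\eta$ in that term. They lie
outside $Z$, and hence in no other term of $\tau$. So for $a<k$, freeing them
gives $\sigma_{a+1}=\eta_{a+1}$.

It follows that $\mu_\tau\ge\beta^v\theta^{-z}q_\tau/\alpha^v$, that is,
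$q_\tau\le\theta^{v+z}\mu_\tau$. We also have $q_\tau\le\alpha^v$. By
\eqref{eq:ids}, a weighted geometric mean of these two bounds eliminates $v$:
\[
  q_\tau\le(\alpha^v)^\gamma(\theta^{v+z}\mu_\tau)^{1-\gamma}
  \le\theta^z\mu_\tau^{1-\gamma}.
\]
There are at most $m^k$ tuples, so \eqref{eq:concave} completes the proof.
\end{proof}

\subsection{Lists of bounded width}\label{sec:narrow}

\begin{la}\label{la:branch}
Let $f$ be computed by a list of width at most $w$, where $w\ge1$, and let
$R\ge1$ be an integer. If $\DTd(f\res\rho)>w(w+1)R$, then there is a set of $R$
indices such that each nonempty subset, taken in increasing order, is a chain
under $\rho$.
\end{la}

\begin{proof}
On an input $x$ extending $\rho$, the canonical decision tree works in rounds.
Let $V_{i-1}$ be the set of stars queried before round $i$. In round $i$ the
tree finds the first term $D_i$ that is not falsified by $\rho$ together with
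the values of $x$ on $V_{i-1}$, and queries the remaining stars of $D_i$. It
stops if $x$ satisfies $D_i$. Otherwise the round \emph{fails}, and we let $F_i$
be the set of variables on which $x$ violates $D_i$. Then
$\emptyset\ne F_i\subseteq V_i\setminus V_{i-1}$, and $D_{i+1}$ comes after $D_i$
in the list.

Each round makes at most $w$ queries, so some input $x$ has at least $(w+1)R$
failed rounds. The sets $F_i$ are pairwise disjoint, so at most $w$ of them meet
any given $\Vars(D_j)$. Also, $F_i$ misses $\Vars(D_j)$ when $i>j$, because it
consists of stars outside $V_j$. Coloring the failed rounds greedily in
increasing order with $w+1$ colors, we obtain a set $I$ of $R$ rounds such that
\begin{equation}\label{eq:indep}
  F_i\cap\Vars(D_j)=\emptyset\qquad\text{for all distinct }i,j\in I .
\end{equation}

Let $i_1<\dots<i_k$ belong to $I$, and let $\tau$ index the terms
$D_{i_1},\dots,D_{i_k}$. Let $y_a$ be $x$ with the bits in
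$F_{i_a}\cup\dots\cup F_{i_k}$ flipped. This input extends $\rho$, and by
\eqref{eq:indep} it satisfies $D_{i_a},\dots,D_{i_k}$. In particular $y_1$
satisfies all terms of $\tau$, so they are simultaneously satisfiable and alive.
Again by \eqref{eq:indep}, no variable of $Z(\tau)$ is ever flipped, so $y_a$
agrees with $y_1$ on $Z(\tau)$. Thus $y_a$ extends $\rho_a$.

Finally, $y_a$ agrees with $x$ on $V_{i_a-1}$, so it falsifies every term of the
list before $D_{i_a}$. Hence $\rho_a$ satisfies none of those terms, while it
does satisfy $D_{i_a}$.
\end{proof}

The chains just found may have large overlap. The next lemma finds a length at
which the overlap is typically small.

\begin{la}\label{la:overlap}
Let $A_1,\dots,A_R$ be sets of size at most $w$, and let $1\le k_0<k_1\le R$ be
integers. Let $z_k$ be the expected number of elements covered at least twice by
$\{A_i:i\in J\}$, where $J$ is a uniform $k$-subset of $[R]$. Then
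$z_k\le kw/\ln(k_1/k_0)$ for some $k$ with $k_0<k\le k_1$.
\end{la}

\begin{proof}
Let $n_k$ be the expected size of $\bigcup_{i\in J}A_i$. Deleting a random member
of $J$ shows that the expected number of elements covered exactly once is
$k(n_k-n_{k-1})$. So $z_k=kn_{k-1}-(k-1)n_k$, and
\[
  \sum_{k=k_0+1}^{k_1}\frac{z_k}{k}\cdot\frac1{k-1}
  =\sum_{k=k_0+1}^{k_1}\Big(\frac{n_{k-1}}{k-1}-\frac{n_k}{k}\Big)
  \le\frac{n_{k_0}}{k_0}\le w .
\]
The weights $1/(k-1)$ sum to at least $\ln(k_1/k_0)$.
\end{proof}

\begin{prop}\label{prop:narrow}
There is a constant $C_0=C_0(p)>0$ such that, if $f$ has a list of size at most
$m$ and width at most $w$, where $w\ge1$, then for every integer $k_0\ge1$,
\[
  \Pr\big[\,\DTd(f\res\Rp)>k_0\,m^\gamma e^{C_0\sqrt w}\,\big]\le4^{-k_0}.
\]
\end{prop}

\begin{proof}
Let $k_1=k_0\lceil e^{\sqrt w}\rceil$ and
$R=\lceil4k_1\theta^{2\sqrt w}m^\gamma\rceil$. For a suitable $C_0$ we have
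$w(w+1)R\le k_0m^\gamma e^{C_0\sqrt w}$. Let $X_k(\rho)$ be the number of chains
under $\rho$ of length $k$ and overlap at most $2k\sqrt w$.

Suppose $\DTd(f\res\rho)>w(w+1)R$. Apply Lemma~\ref{la:overlap} to the variable
sets of the $R$ terms given by Lemma~\ref{la:branch}. For some $k\in(k_0,k_1]$,
their $k$-subsets have average overlap at most $k\sqrt w$. By Markov's
inequality, $X_k(\rho)\ge\frac12\binom Rk\ge\frac12(R/k)^k$ for this $k$. By
Lemma~\ref{la:chains}, Markov's inequality and a union bound, the probability
that this happens for some $k$ is at most
\[
  \sum_{k=k_0+1}^{k_1}2\Big(\frac{k\,\theta^{2\sqrt w}m^\gamma}{R}\Big)^k
  \le\sum_{k>k_0}2\cdot4^{-k}\le4^{-k_0}.\qedhere
\]
\end{proof}

\subsection{Lists of arbitrary width}\label{sec:wide}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Fix a list for $f$ of size at most $m$ and an integer $v\ge1$. Let
$w=\lceil2\log_{1/\alpha}(2m)\rceil$, so that $w=O(\ln m)$ and
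$\alpha^{w/2}\le1/(2m)$.

Given $\rho$, build a set $Q(\rho)$ of variables greedily, starting from the
empty set. While some alive term has more than $w$ variables outside the current
set, add the variables of the first such term. If $j$ terms are used, then
$|Q(\rho)|\ge jw$. A fixed sequence of terms involving $n$ variables in total is
entirely alive with probability at most $\alpha^n$. If $n\ge jw$ and $n>v$, this
is at most $\alpha^{(jw+v)/2}$. Hence
\begin{equation}\label{eq:Q}
  \Pr[\,|Q(\Rp)|>v\,]\le\sum_{j\ge1}m^j\alpha^{(jw+v)/2}\le\alpha^{v/2}.
\end{equation}

A possible value $Q$ of $Q(\rho)$ with $|Q|\le v$ is determined by at most $v/w$
terms. So there are at most $(2m)^{v/w}\le\alpha^{-v/2}\le2^v$ such sets, and at
most $4^v$ pairs $(Q,y)$ with $y\in\{0,1\}^Q$. For each pair, delete from the
list all terms with more than $w$ variables outside $Q$, and restrict the rest
by $y$. This gives a list of size at most $m$ and width at most $w$ on the
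variables outside $Q$. Call its function $f_{Q,y}$; it does not depend on
$\rho$. By Proposition~\ref{prop:narrow} with $k_0=2v$, with probability at
least $1-4^{-v}$ we have
\begin{equation}\label{eq:all}
  \DTd(f_{Q,y}\res\Rp)\le2v\,m^\gamma e^{C_0\sqrt w}\qquad\text{for all pairs }(Q,y).
\end{equation}

Suppose that $\rho$ satisfies \eqref{eq:all} and that $Q=Q(\rho)$ has size at
most $v$. Query the stars in $Q$. Together with $\rho$, the answers determine
some $y\in\{0,1\}^Q$. The terms deleted in forming $f_{Q,y}$ are all falsified
by $\rho$, so the function still to be computed is $f_{Q,y}\res\rho$. With
$A=3m^\gamma e^{C_0\sqrt w}$, we conclude from \eqref{eq:Q} that
\[
  \Pr[\,\DTd(f\res\Rp)>vA\,]\le\alpha^{v/2}+4^{-v}\le2\alpha^{v/2}.
\]
For $t\ge A$, take $v=\lfloor t/A\rfloor$ to get
$\Pr[\,\DTd(f\res\Rp)>t\,]\le2\alpha^{t/(4A)}$. For $t<A$ this bound exceeds $1$.
The theorem follows, since $w=O(\ln m)$ and $m\ge2$.
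\end{proof}

To see that the exponent $\gamma$ is needed here, take the Tribes function from
the proof of Theorem~\ref{thm:DL}(c). With probability at least $1/4$, no term
is satisfied. Conditioned on this, the number of alive terms is binomial with
mean at least $m^\gamma/2-1$. On the all-zero input, a decision tree must query
a variable in each alive term. So the depth is $\Omega(m^\gamma)$ with
probability $\Omega(1)$.

\section{Shrinkage of $\AC$ formulas}

This section proves Theorem~\ref{thm:AC}. Negating a formula preserves depth and
leaf-size, so in the upper bounds we may assume that the top gate is an OR.

\subsection{Depth two}

Let $S$ be large, and let $w$ be the least integer with $w\beta^{-w}\ge S$. Then
$w=\Theta(\ln S)$ and $w\beta^{-w}=\Theta(S)$. By \eqref{eq:ids},
\[
  w\theta^w=\Theta(S\alpha^w)=\Theta\big(S^\gamma(\ln S)^{1-\gamma}\big).
\]
Consider a DNF formula of leaf-size at most $S$, and keep only its useful terms
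after the restriction. Those of width at most $w$ contribute at most $w\theta^w$
leaves in expectation, by Lemma~\ref{la:basic}. Each wider term is alive with
probability at most $\alpha^w$, so these contribute at most $S\alpha^w$. This
proves the upper bound on $M_2(S)$.

For the lower bound, take Tribes with $a=\lfloor S/w\rfloor\le\beta^{-w}$ terms
of width $w$. The restricted function depends on a given variable if that
variable is a star, its term is alive, and no other term is satisfied. This has
probability $p\alpha^{w-1}(1-\beta^w)^{a-1}\ge p\alpha^w/e$. There are
$\Omega(S)$ variables, so $M_2(S)=\Omega(S\alpha^w)$.

\subsection{The upper bound for $d\ge3$}

Let $f=g_1\vee\dots\vee g_N$, where $g_j$ is a depth-$(d-1)$ formula of
leaf-size $s_j$ and $\sum_js_j\le S$. Call $j$ \emph{useful} under $\rho$ if,
for some input $x$ extending $\rho$, it is the least index with $g_j(x)=1$. Then
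$f\res\rho$ is the disjunction of the $g_j\res\rho$ over useful $j$. Large
subformulas will shrink by induction. The next lemma, another instance of the
encoding argument of \cite{LWZ20}, shows that few small subformulas stay useful.

\begin{la}\label{la:small}
For all $s,t\ge1$, the expected number of useful indices $j$ with $s_j\le s$ and
$\DTd(g_j\res\Rp)\le t$ is at most $(1+\theta s)^t$.
\end{la}

\begin{proof}
Given such a pair $(\rho,j)$, choose an input $x$ witnessing that $j$ is useful.
Let $T\subseteq\Vars(g_j)$ be the set of at most $t$ stars queried on $x$ by an
optimal decision tree for $g_j\res\rho$. Let $\sigma$ extend $\rho$ by the
values of $x$ on $T$. Then $g_j\res\sigma\equiv1$. Since $x$ extends $\sigma$, we
have $g_i\res\sigma\not\equiv1$ for all $i<j$. So $\sigma$ determines $j$, and
$(\sigma,T)$ determines $(\rho,j)$. Moreover,
\[
  \Pr[\Rp=\rho]=(p/\beta)^{|T|}\,\Pr[\Rp=\sigma]\le\theta^{|T|}\,\Pr[\Rp=\sigma].
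\]
For each $\sigma$ there are at most $s^i$ choices of $T$ of size $i$. Summing
over $\sigma$ and $T$ gives at most $\sum_{i\le t}(\theta s)^i\le(1+\theta s)^t$.
\end{proof}

We split the subformulas into three classes: those with $s_j>s$, those counted
by Lemma~\ref{la:small}, and the remaining useful ones. This gives
\begin{equation}\label{eq:split}
  \Ex[\,\Lf_d(f\res\Rp)\,]\le\sum_{j\,:\,s_j>s}M_{d-1}(s_j)\ +\ s(1+\theta s)^t
  \ +\ S\max_{j\,:\,s_j\le s}\Pr[\,\DTd(g_j\res\Rp)>t\,].
\end{equation}

\paragraph{The case $d=3$.}
Fix $\eps\in(0,1)$ and take
\[
  s=(\ln S)^{(1-\eps)/\gamma},\qquad t=(\ln S)^{1-\eps/2}.
\]
We have $M_2(y)=O(y^\gamma\ln y)$, and $y^{\gamma-1}\ln y$ is eventually
decreasing. So the first term of \eqref{eq:split} is
\[
  O(S\,s^{\gamma-1}\ln s)=S\,(\ln S)^{-(1-\eps)\kappa+o(1)} .
\]
The second term is $\exp(O(t\ln\ln S))=S^{o(1)}$. For the third, a depth-$2$
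formula with $s_j\le s$ flattens to a DNF or CNF formula with at most $s$ terms
or clauses, so $\DL(g_j)\le s+1$. Since
$(s+1)^\gamma e^{C\sqrt{\ln(s+1)}}=(\ln S)^{1-\eps+o(1)}$,
Theorem~\ref{thm:SL} bounds the third term by
\[
  2S\exp\big(-(\ln S)^{\eps/2-o(1)}\big),
\]
which is eventually below $S/(\ln S)^\kappa$. As $\eps$ is arbitrary,
$M_3(S)\le S/(\ln S)^{\kappa-o(1)}$.

\paragraph{The case $d\ge4$.}
Take $s=t=\sqrt{\ln S}$. The third term of \eqref{eq:split} vanishes, since a
function of at most $s$ variables has decision tree depth at most $s$. The
second term is $S^{o(1)}$. Fix $\eps\in(0,\kappa)$. By induction on $d$, for
large $S$ and every $y>s$,
\[
  M_{d-1}(y)\le\frac{y}{(\ln^{(d-3)}y)^{\kappa-\eps}}
  \le\frac{y}{(\ln^{(d-3)}s)^{\kappa-\eps}} .
\]
Since $\ln^{(d-3)}s=\Theta(\ln^{(d-2)}S)$, the first term is
$O(S/(\ln^{(d-2)}S)^{\kappa-\eps})$. This completes the upper bound.

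\subsection{The lower bound for $d\ge3$}

We build a read-once formula in which each fan-in above the second level is just
large enough that the next gate is unlikely to be forced to a constant. Let $S$
be a large integer. Put $N_d=S$ and $N_i=\lceil\log_2(2N_{i+1})\rceil$ for
$i=d-1,\dots,2$, so that $N_2=\Theta(\ln^{(d-2)}S)$. Let $w$ be the least
integer with $\theta^w\ge4N_2$. The fan-ins are
\[
  a_1=w,\qquad a_2=\lfloor\beta^{-w}/2\rfloor,\qquad
  a_i=N_i\ \ (3\le i<d),\qquad
  a_d=\Big\lfloor\frac{S}{a_1\cdots a_{d-1}}\Big\rfloor .
\]
Let $G_0$ be a variable. Let $G_i$ be the AND (for odd $i$) or the OR (for even
$i$) of $a_i$ copies of $G_{i-1}$ on disjoint variables. The product
$a_1\cdots a_{d-1}$ is polylogarithmic in $S$, so $G_d$ has between $S/2$ and
$S$ leaves.

Let $c_i$ be the value of $G_i$ that forces its parent gate, namely $1$ for odd
$i$ and $0$ for even $i$. Define
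\[
  e_i:=\Pr[\,G_i\res\Rp\equiv c_i\,],\qquad
  \nu_i:=\Pr[\,G_i\res\Rp\not\equiv1-c_i\,].
\]
Then $e_1=\beta^w$ and $\nu_1=\alpha^w$. Since the copies use disjoint
variables, for $i\ge2$ we have
\[
  e_i=(1-\nu_{i-1})^{a_i},\qquad \nu_i=(1-e_{i-1})^{a_i}.
\]
We claim that
\begin{equation}\label{eq:safe}
  a_{i+1}e_i\le1/2\qquad\text{for }1\le i<d .
\end{equation}
For $i=1$ this holds by the choice of $a_2$. For $i\ge2$ it is enough to show
$e_i\le2^{-N_i}$, because $2^{-N_i}\le1/(2N_{i+1})$ and $a_{i+1}\le N_{i+1}$. As
$a_2\ge\beta^{-w}/4$, we have $e_2\le\exp(-\theta^w/4)\le2^{-N_2}$. For
$3\le i<d$, induction gives $\nu_{i-1}\ge1-a_{i-1}e_{i-2}\ge1/2$, and hence
$e_i\le2^{-N_i}$.

The function $G_d\res\Rp$ depends on a given variable whenever the following
independent events occur: the variable is a star; no other variable of its
bottom gate is set to $0$; and at each higher gate on its path to the root, no
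other child is identically equal to the forcing value. By \eqref{eq:safe}, they
all occur with probability at least $p\,\alpha^{w-1}2^{-(d-1)}$. By
\eqref{eq:ids}, $\alpha^w=(\theta^w)^{-\kappa}=\Theta(N_2^{-\kappa})$. Therefore
\[
  \Ex[\,\Lf_d(G_d\res\Rp)\,]\ \ge\ \frac S2\cdot p\,\alpha^{w-1}2^{-(d-1)}
  \ =\ \Omega\bigg(\frac{S}{(\ln^{(d-2)}S)^\kappa}\bigg).
\]
This completes the proof of Theorem~\ref{thm:AC}. \qed

\section{Open problems}

Three questions remain.

\begin{op}
Theorem~\ref{thm:DL} gives the leading constant for decision lists, but for DNF
size it only places the constant between $1/(2e)$ and $(1-\gamma)^{1-\gamma}$.
Are read-once formulas asymptotically extremal for DNF size as well?
\end{op}

\begin{op}
Can the factor $e^{C\sqrt{\ln m}}$ in Theorem~\ref{thm:SL} be replaced by a power
of $\ln m$? Can the $o(1)$ in Theorem~\ref{thm:AC} be removed?
\end{op}

\begin{op}
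Theorem~\ref{thm:AC} treats fixed $p$ and $d$. Find the order of $M_d(S)$ when
$p$ or $d$ varies with $S$.
\end{op}

\end{document}
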